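# Energy shifts and charge localization of Josephson nanocircuits in any linear environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the energy shifts induced in Josephson nanocircuits by a passive environment, at all coupling strengths and in terms of bare parameters. For any number of islands the charge dispersion decreases when any admittance is increased, and we find its exact range. For the multilevel Cooper pair box we prove that no gate impedance can produce the spin-boson transition once $E_J/E_C$ exceeds a threshold set by the ratio of gate to junction capacitance. The threshold is linear in this ratio when it is small and grows as its squared logarithm when it is large. Both laws are optimal up to constant factors.

---

The electromagnetic environment of a Josephson nanocircuit shifts its energy levels, and the shifts need not be small. Paladino, Taddei, Giaquinta and Falci [1] showed that for a Cooper pair box with a gate impedance they are fixed by the bare circuit elements, and obtained a Hamiltonian free of counterterms. The construction has been extended to transmission lines and multiport networks [2], including nonreciprocal ones [3]. The Hamiltonian is thus known exactly, but its spectrum has been studied mainly by expansions in the coupling [3], or numerically and variationally for particular environments [4]. The most drastic effect is the spin-boson transition, where the ground-state charge develops a jump as a function of the gate voltage. Kaur *et al.* [4] asked at which $E_J/E_C$ this becomes impossible in the multilevel box. From numerical data for an Ohmic line they concluded that $E_J/E_C\gtrsim1$ rules it out. Earlier no-go arguments [5] concern instead many atoms in a resonator.

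Here we obtain results that hold for every passive reciprocal environment, with no truncation of charge states or modes. We first order environments by the shifts they produce, Eq. (6), and find the exact range of these shifts, Eq. (7). This part applies the duplication method of Ginibre [6], in a form close to the lattice inequalities of Regev and Stephens-Davidowitz [7]. We then prove a no-go theorem for the transition, Eq. (18), and a converse, Eq. (20), which together locate the threshold, Eq. (21). The main new tool is the susceptibility bound (8). The idea of getting convexity from a bound that is uniform in the external field comes from work on the Ising model [8], and the converse uses Gaussian domination [9].

We set $\hbar=2e=1$ and consider $N$ islands with pair numbers $n\in\mathbb Z^N$, phases $\varphi$ and gate charges $n_g$. Junction $b$ has energy $-E_b\cos(e_b\cdot\varphi)$ with $E_b\ge0$, where $e_b$ is the change of $n$ when a pair crosses it. The rest of the circuit is linear, passive and reciprocal, and draws no dc current from the islands. Its admittance matrix at real Laplace argument $\omega\geq0$ is $\omega C(\omega)$, with the Foster–Cauer form [10]

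$$C(\omega)=C_\infty+\int_0^\infty\frac{\Omega^2}{\Omega^2+\omega^2}\,\mu(d\Omega).\tag{1}$$

Here $\mu$ is a positive matrix-valued measure. We assume that $C_\infty$ is positive definite and that $C_0=C(0)$ is finite.

The box of Ref. [1] has junction capacitance $C_1$, gate capacitance $C_2$ and gate impedance $Z$. We write $Z(\omega)$ for its value at real Laplace argument, with $\omega Z(\omega)\to0$ as $\omega\to0$. Then

$$C(\omega)=C_1+\frac{C_2}{1+C_2\omega Z},\qquad \frac1{C(\omega)}=\frac1{C_\Sigma}+\Delta(\omega),\qquad \Delta=\frac{\kappa_2^2\,\omega Z}{1+C_e\omega Z},\tag{2}$$

where $C_\Sigma=C_1+C_2$, $C_e=C_1C_2/C_\Sigma$ and $\kappa_2=C_2/C_\Sigma$. The kernel $\Delta$ is the one generated by the shifted oscillators of Ref. [1].

For finitely many modes, $\mu=\sum_\alpha\gamma_\alpha\gamma_\alpha^T\delta_{\Omega_\alpha}$, the Hamiltonian is

$$H=\tfrac12(n-n_g-X)\cdot C_\infty^{-1}(n-n_g-X)-\sum_bE_b\cos(e_b\cdot\varphi)+\tfrac12\sum_\alpha(\xi_\alpha^2+\Omega_\alpha^2p_\alpha^2),\tag{3}$$

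with $X=\sum_\alpha\gamma_\alpha\xi_\alpha$. We expand in the $E_b$ and integrate out the oscillators. Up to a factor independent of $n_g$, the partition function is

$$\mathcal Z(n_g)=\int\mathcal Dn\;e^{-S[n-n_g]},\qquad S[x]=\frac\beta2\sum_\omega x_\omega^*\cdot C(|\omega|)^{-1}x_\omega .\tag{4}$$

The sum is over $\beta$-periodic integer paths, each jump $\pm e_b$ carries a weight $(E_b/2)\,d\tau$, and $x_\omega=\beta^{-1}\int_0^\beta x\,e^{i\omega\tau}d\tau$. Equation (4) makes sense for every $\mu$. We define the charge dispersion by

$$\varepsilon_\beta(n_g)=-\beta^{-1}\ln[\mathcal Z(n_g)/\mathcal Z(0)],\qquad\varepsilon=\lim_{\beta\to\infty}\varepsilon_\beta .$$

For finitely many modes $\varepsilon$ is the ground-state energy measured from $n_g=0$. Any other $\mu$ can be replaced by finitely many modes, with the same $C_0$ and $C_\infty$, at a relative error at most $\delta$ in $C(\omega)$ for all $\omega$. The new free energy lies between those of the actions $S/(1\pm\delta)$. The free energy of $\kappa S$ is concave in $\kappa$, and near $\kappa=1$ it is bounded by those of purely capacitive circuits. So the error is $O(\delta)$ uniformly in $\beta\ge1$, and $\varepsilon$ exists and is a limit of finite-mode values. The ground-state charge is $\langle n\rangle=n_g-C_0\nabla\varepsilon$.

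To compare environments, take two independent paths $x=n-n_g$ and $x'=n'$, the second at zero gate charge. Put $u=x+x'$ and $v=x-x'$, so that $S[x]+S[x']=(S[u]+S[v])/2$. A jump at junction $b$ belongs to either copy and has either sign. These four cases have equal weight and correspond to the four choices $(\pm e_b,\pm e_b)$ for the jumps of $(u,v)$. The only other constraint linking $u$ and $v$ is that $n+n'$ and $n-n'$ have the same parity at $\tau=0$.

Let $\mathcal T$ denote this parity together with the times and junction labels of the jumps. Given $\mathcal T$, the paths $u$ and $v$ range independently over the same set. Hence for any real functional $F$

$$\int\mathcal Dn\,\mathcal Dn'\,e^{-S[x]-S[x']}F(u)F(v)=\int d\mathcal T\,\Bigl(\sum_u e^{-S[u]/2}F(u)\Bigr)^2\ge0 .\tag{5}$$

If $\ell$ is a real linear functional, then $\ell(x)^2-\ell(x')^2=\ell(u)\ell(v)$. Thus $\langle\ell(x)^2\rangle$ is at least as large at $n_g$ as at $0$. An increase of $C^{-1}$ adds to $S$ a sum of such squares, so interpolating linearly in $C^{-1}$ shows that it increases $\varepsilon_\beta$.

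Similarly, the number of $b$-jumps of $x$ minus that of $x'$ equals $\sum\sigma^u\sigma^v$, summed over the $b$-jumps, where $\sigma^{u},\sigma^v$ are their signs in $u$ and $v$. By Eq. (5) its mean is nonnegative, so $\partial\varepsilon_\beta/\partial E_b\le0$. *For any two circuits, at every gate charge and temperature,*

$$C(\omega)\ge C'(\omega)\ \text{ for all }\omega,\quad E_b\ge E_b'\ \text{ for all }b\quad\Longrightarrow\quad\varepsilon_\beta(n_g)\le\varepsilon_\beta'(n_g).\tag{6}$$

The proof applies to any kernels bounded above and below by positive definite matrices. Notice that removing some modes from $\mu$ gives an upper bound on $\varepsilon$, while replacing them by capacitors gives a lower bound.

Let $\varepsilon^{(0)}$ and $\varepsilon^{(\infty)}$ be the dispersions of the circuits with no environment and capacitance matrices $C_0$ and $C_\infty$. The kernel $C(\omega)$ is at most $C_0$. It is at least the kernel equal to $C_\infty$ for $\omega\ne0$ and to $C_0$ for $\omega=0$. The path sum of this last kernel is proportional to the average of $\mathcal Z^{(\infty)}(n_g+y)$ over a static Gaussian $y$ of covariance $(C_0-C_\infty)/\beta$. We evaluate the average by Laplace's method and use $\varepsilon^{(\infty)}\ge0$, which is the diamagnetic inequality. *For every environment,*

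$$\varepsilon^{(0)}(n_g)\le\varepsilon(n_g)\le\min_y\Bigl[\varepsilon^{(\infty)}(n_g+y)+\tfrac12\,y\cdot(C_0-C_\infty)^{-1}y\Bigr],\tag{7}$$

where $y$ runs over the range of $C_0-C_\infty$.

*Neither bound can be improved at given $C_0$ and $C_\infty$.* To see this, give all modes one frequency $\Omega$. For the box this means that $Z$ is an inductor. As $\Omega\to0$, dropping the $p_\alpha^2$ terms bounds $H$ from below, and a narrow wave packet at the minimizing $X$ attains this bound in the limit. This gives the right side of Eq. (7).

As $\Omega\to\infty$, we have $C^{-1}-C_0^{-1}\le{\rm const}\cdot\omega^2/(\Omega^2+\omega^2)$. By Jensen's inequality the free energy exceeds that of the $C_0$ circuit by at most a constant times

$$\Omega\int e^{-\Omega|\tau|}\,\langle|n(\tau)-n(0)|^2\rangle\,d\tau,$$

with the average taken in the $C_0$ circuit. This is $O(1/\Omega)$, because the average is concave on $[0,\beta]$ with initial slope at most $\sum_bE_b|e_b|^2$. By continuity in $\Omega$, every value strictly between the bounds occurs.

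We next turn to the transition. The key is an estimate for an isolated box whose gate charge $q(\tau)$ depends arbitrarily on imaginary time. In units of $1/(2C_1)$ its Hamiltonian is

$$H_{\rm box}(q)=(n-q)^2-2t\cos\varphi,\qquad t=C_1E_J=\frac{E_J}{8E_C},\qquad E_C=\frac{e^2}{2C_1}.$$

Let $q$ be bounded and vanish outside $[0,\beta]$. Let $G[q]$ be the sum over paths on $[-T,\beta+T]$ that begin and end at $n=0$, with weight $\exp[-\int(n-q)^2d\tau]$ and a factor $t$ per jump. We show that if $T$ is large enough, depending only on $t$, then for all $\beta$, $q$ and $s,\tau\in[0,\beta]$

$$\mathrm{Cov}(n_s,n_\tau)\ge0,\qquad 2\int_0^\beta\mathrm{Cov}(n_s,n_\tau)\,d\tau\le1+r(t),\tag{8}$$

where

$$r(t)\le\frac3{2t}\ \text{ for all }t>0,\qquad r(t)=O\bigl(t^{5/4}e^{-2\sqrt t}\bigr)\ \text{ as }t\to\infty .$$

Let $L_n(\tau)$ and $R_n(\tau)$ be the total weights of the parts of the path before and after $\tau$, given $n_\tau=n$. Take two copies with the same $q$, and put $P=n+n'$ and $D=n-n'$. Define

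$$W_L(P,\theta)=\sum_DL_nL_{n'}e^{iD\theta},$$

and $W_R$ likewise. With $\langle F_1,F_2\rangle=\pi^{-1}\int_{-\pi/2}^{\pi/2}F_1F_2\,d\theta$ we have $G^2=\sum_P\langle W_L,W_R\rangle$. Writing $c=\cos\theta$, these functions obey $\partial_\tau W_L=\mathcal LW_L$ and $\partial_\tau W_R=-\mathcal LW_R$, where

$$\mathcal LW(P)=\tfrac12\partial_\theta^2W(P)-\tfrac12(P-2q)^2W(P)+2tc\,[W(P+1)+W(P-1)].\tag{9}$$

We use the identities

$$\partial_\theta^2c^j=j(j-1)c^{j-2}-j^2c^j,\qquad\partial_\theta^2(\sin\theta\,c^{j-1})=\sin\theta\,[(j-1)(j-2)c^{j-3}-j^2c^{j-1}].\tag{10}$$

The first shows that $W_L=\sum_jw_j^L(P)c^j$, with $w^L_j\ge0$ and $j\equiv P$ mod 2. The same holds for $W_R$.

We read $j$ as a number of auxiliary particles. Then $w_j^L(P)$ is the total weight of histories that lead from $(0,0)$ to $(P,j)$ by births and annihilations. A birth, $(P,j)\to(P\pm1,j+1)$, has weight $2t$. The annihilation of any given pair has weight $1$. Between events there is a factor $\exp\{-\frac12\int[(P-2q)^2+j^2]d\tau\}$. Histories with $k$ births have total weight at most $[4t(\beta+2T)]^k/k!$, which justifies the termwise operations below.

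Multiply the weight of each history by $h(P,j)/G^2$, where $h(P,j)=\langle c^j,W_R(P)\rangle>0$. Since $h$ solves the backward equation, this defines a Markov process, whose expectation we denote by $\mathbb E$. Its total birth and annihilation rates are

$$\lambda=2t\,\frac{h(P+1,j+1)+h(P-1,j+1)}{h(P,j)},\qquad\nu=\frac{j(j-1)}2\,\frac{h(P,j-2)}{h(P,j)},\tag{11}$$

and the annihilated pair is chosen uniformly. Three bounds on these rates hold for every $q$.

First, $\nu\le j^2/2$. Indeed $c^j$ and $W_R$ both decrease with $|\theta|$ on $[-\pi/2,\pi/2]$. Integration by parts gives $\langle\partial_\theta^2c^j,W_R\rangle\le0$ for $j\ge2$, and Eq. (10) gives the claim.

Second, $h(P,j)$ is the average of $R_nR_{n'}$ when $D$ is a sum of $j$ independent random signs. Denoting this average by a bar,

$$\lambda=t\;\overline{(R_{n+1}+R_{n-1})R_{n'}+R_n(R_{n'+1}+R_{n'-1})}\;\big/\;\overline{R_nR_{n'}}.\tag{12}$$

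For $j=1$ and $P=2k+1$ this gives $\lambda\ge t(R_k^2+R_{k+1}^2)/(R_kR_{k+1})\ge2t$.

Third, let $R^0$ be $R$ for $q\equiv0$. The factorization behind Eq. (5) gives

$$R_nR^0_{n'}=\int d\mathcal T\,a_{\mathcal T}(n+n')\,a_{\mathcal T}(n-n'),$$

where $a_{\mathcal T}(k)$ sums the walks from $k$ to $0$ with steps $\pm1$ at the times $\mathcal T$. As in Ref. [7], the Cauchy–Schwarz inequality yields $R_kR_1^0\le(R_{k+1}R_{k-1})^{1/2}R^0_0$. Hence $\lambda\ge4tR_1^0/R_0^0$ in every state.

As $T\to\infty$, uniformly in $\tau\le\beta$, the ratio $R^0_1/R_0^0$ tends to its value in the ground state of $H_{\rm box}(0)$. The eigenvalue equation at $n=0$ shows that this value is $-E_0/(2t)$, where $E_0$ is the ground-state energy. The bound $\cos\varphi\ge1-\varphi^2/2$ gives $E_0\le-2t+\sqrt t$. So for large $T$ and all $\tau\le\beta$ we have $\lambda\ge\lambda_0=4t-2\sqrt t-1$.

We now express the covariance through this process. It equals half the two-copy average of $D_sD_\tau$, and $D$ acts as $-i\partial_\theta$. Put $U_{L,R}=-\partial_\theta W_{L,R}$, and let $V$ solve $\partial_\tau V=\mathcal LV$ with $V(s)=U_L(s)$. For $\tau>s$,

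$$2\,\mathrm{Cov}(n_s,n_\tau)=G^{-2}\sum_P\langle V,U_R\rangle .\tag{13}$$

We have $U_L=\sum_jjw_j^L\sin\theta\,c^{j-1}$, where the factor $j$ counts the ways to mark one particle. The second identity in Eq. (10) describes the same evolution as the first, with annihilation of the marked particle forbidden. Therefore $V=\sum_jv_j\sin\theta\,c^{j-1}$, where $v_j\ge0$ and

$$v_j(P)\,h(P,j)/G^2=\mathbb E[m_\tau;\ P_\tau=P,\ j_\tau=j].$$

Here $m_\tau$ is the number of particles present at $s$ that are still alive at $\tau$. Both $V$ and $U_R$ have the sign of $\theta$, which proves the first part of Eq. (8).

Consider $B(\tau)=\sum_P\langle V,\theta W_R\rangle\ge0$. Only the term $\frac12\partial_\theta^2$ of $\mathcal L$ contributes to $dB/d\tau$. At $\theta=\pi/2$ we have $V=v_1$, $\partial_\theta V=-v_2$, $W_R=w_0^R$ and $\partial_\theta W_R=-w_1^R$. Also $v_1w_0^R=0$ by parity. Two integrations by parts then give

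$$\frac{dB}{d\tau}=-\sum_P\langle V,U_R\rangle+\frac12\sum_P\bigl(v_1w_1^R-v_2w_0^R\bigr).\tag{14}$$

Since $\langle c,c\rangle=1/2$, we have $w_1^R/2\le h(P,1)$. Integrating Eq. (14) and dropping negative terms,

$$2\int_s^\beta\mathrm{Cov}(n_s,n_\tau)\,d\tau\le G^{-2}\sum_P\langle U_L,\theta W_R\rangle\Big|_s+A,\qquad A=\mathbb E\int_s^\beta m_\tau\,\mathbf 1_{j_\tau=1}\,d\tau .\tag{15}$$

Time reversal gives the same bound for the integral over $[0,s]$, with $L$ and $R$ exchanged. The first terms of the two bounds add up to

$$-G^{-2}\sum_P\langle\theta,\partial_\theta(W_LW_R)\rangle=1-G^{-2}\sum_Pw_0^Lw_0^R\le1 .$$

So Eq. (8) holds with $r$ equal to twice any uniform bound on $A$.

To bound $A$, follow the quantity $(m/j)\Psi(j)$, taken to be zero when $j=0$, for a bounded function $\Psi\ge0$. A birth multiplies $m/j$ by $j/(j+1)$. An annihilation preserves its mean if $j\ge3$ and sets it to zero if $j=2$. The drift is therefore at most

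$$\frac mj\Bigl\{\lambda\Bigl[\frac j{j+1}\Psi(j+1)-\Psi(j)\Bigr]+\nu\,[\Psi(j-2)-\Psi(j)]\Bigr\}.\tag{16}$$

If the braces are nonpositive for all $j\geq 1$ and at most $-a<0$ for $j=1$, Dynkin's formula gives $aA\le\mathbb E\Psi(j_s)$.

Choose first $\Psi(0)=0$, $\Psi(2)=2/3$ and $\Psi(j)=1$ otherwise. The braces are nonpositive, and at $j=1$ they equal $-2\lambda/3\le-4t/3$. Thus $A\le3/(4t)$ and $r\le3/(2t)$.

For large $t$ put $z=\sqrt{\lambda_0}\ge16$ and $K=\lfloor z-3\sqrt z\rfloor$. Define the nonincreasing function $g(j)=(j+1)!/z^j$ for $j\le K$, and $g(j)=g(K)$ for $j>K$. Using $\lambda\ge z^2$ and $\nu\le j^2/2$, its drift satisfies

$$\lambda[g(j+1)-g(j)]+\nu[g(j-2)-g(j)]\le\begin{cases}\bigl[2z-\tfrac12(z-j)^2\bigr]g(j)\le-2z\,g(j),&j<K,\\ z^2g(K),&j=K,\,K+1,\\ 0,&j>K+1.\end{cases}\tag{17}$$

Hence $\partial_\tau\mathbb Eg\le-2z\,\mathbb Eg+(z^2+2z)g(K)$. The process has run for a time at least $T$ before $s$, so $\mathbb Eg(j_s)\le zg(K)$ for large $T$.

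Now take $\Psi=g+zg(K)$. The braces in Eq. (16) are at most the left side of Eq. (17) minus $z^3g(K)/(j+1)$. They are nonpositive because $K+2\le z$, and at $j=1$ they are at most $-2zg(1)=-4$. Thus $2A\le zg(K)$, which is $O(z^{5/2}e^{-z})$ by Stirling's formula. Since $z=2\sqrt t-O(1)$, Eq. (8) is proved.

The second variation of $\ln G$ in a direction $f$ supported in $[0,\beta]$ is $4\,\mathrm{Var}(\int fn)-2\int f^2$. By Eq. (8) and the Schur test it is at most $2r\int f^2$. In the original units, $\ln G[q]-(r/2C_1)\int q^2$ is therefore concave.

We apply this to $N$ islands, each with one junction $E_i>0$ to ground and coupled to the others only through the linear network. Choose a positive diagonal matrix $C_d=\mathrm{diag}(C_i)\le C_\infty$, and put

$$\chi=\mathrm{diag}\bigl(r(C_iE_i)/C_i\bigr),\qquad\Gamma_0=C_0-C_d .$$

*If $\Gamma_0<\chi^{-1}$, then for every environment*

$$-\Lambda\le\nabla^2\varepsilon\le C_0^{-1},\qquad\Lambda=(\chi^{-1}-\Gamma_0)^{-1}.\tag{18}$$

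*The ground-state charge is then a Lipschitz function of $n_g$ and has no jump.*

The inequalities in Eq. (18) are meant as convexity statements. The upper one holds because $\ln\mathcal Z+\frac\beta2n_g\cdot C_0^{-1}n_g$ is the logarithm of a Laplace transform. Convexity survives limits, so it suffices to prove the lower one for finitely many modes.

Let $\Xi$ be the product of the oscillator vacuum and the states $e^{-TH_{{\rm box},i}(0)}|0\rangle$ of the boxes $(C_i,E_i)$. Both $\Xi$ and the ground state of $H$ are positive in the variables $(n,\xi)$. So the ground-state energy is $-\lim\beta^{-1}\ln\langle\Xi|e^{-\beta H}|\Xi\rangle$.

After the oscillators are integrated out, this matrix element is proportional to a path sum whose action on $[0,\beta]$ is $\frac12(x,(C_d+\Gamma)^{-1}x)$. Here $x=n-n_g$, the scalar product is that of $L^2[0,\beta]$, and $\Gamma$ is the convolution with symbol $C(|\omega|)-C_d$, restricted to $[0,\beta]$. Notice that $0\le\Gamma\le\Gamma_0$.

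Replace $\Gamma$ by its compression $\Gamma_k\le\Gamma_0$ to step functions with $k$ equal steps. The path sum converges as $k\to\infty$ by dominated convergence. At finite $k$ it is proportional to the average of $\prod_iG_i[n_{g,i}+X_i]$ over a finite-dimensional Gaussian $X$ of covariance $\Gamma_k$.

Since $\chi\le(\Lambda^{-1}+\Gamma_k)^{-1}$, for $X$ in the range of $\Gamma_k$ we have

$$(n_g+X,\chi(n_g+X))\le(X,\Gamma_k^{-1}X)+\beta\,n_g\cdot\Lambda n_g .$$

The integrand, multiplied by $\exp(-\frac\beta2n_g\cdot\Lambda n_g)$, is therefore jointly log-concave in $(n_g,X)$. By Prékopa's theorem [11], a marginal of a log-concave function is log-concave. Letting $k\to\infty$ and then $\beta\to\infty$ proves Eq. (18).

For the box of Eq. (2) take $C_d=C_1$. Whatever $Z$ is,

$$0\le\frac{\partial\langle n\rangle}{\partial n_g}\le\frac{(1+r)\,C_1}{C_1-rC_2}\qquad\text{whenever}\quad r(t)\,C_2<C_1 .\tag{19}$$

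We finally show that a jump does occur on the other side of a comparable threshold. Let $\varepsilon_1$ be the dispersion of the isolated box with capacitance $C_1$, and define

$$\eta=\varepsilon_1(\tfrac12)-\min_y\bigl[\varepsilon_1(\tfrac12+y)+y^2/(2C_2)\bigr]\ge0 .$$

Write $\langle n\rangle\to\frac12\pm M$ as $n_g\to\frac12\pm0$.

At $n_g=1/2$ the action is that of the $C_1$ box minus

$$\mathcal Q=\frac\beta2\sum_\omega J(|\omega|)\,|x_\omega|^2,\qquad J=\frac1{C_1}-\frac1{C(\omega)}=\frac{\kappa_2^2}{C_e(1+C_e\omega Z)}\ge0 .$$

Jensen's inequality gives $\langle\mathcal Q\rangle\ge\ln(\mathcal Z/\mathcal Z_1)$, where $\mathcal Z_1$ is the path sum of the $C_1$ box. Keeping only the zero mode of $\mathcal Q$ lowers $\mathcal Z$, and Laplace's method then gives $\ln(\mathcal Z/\mathcal Z_1)\ge\beta\eta-o(\beta)$.

The other modes obey the infrared bound $\beta\langle|x_\omega|^2\rangle\le1/\Delta(|\omega|)$ [9]. To check it, represent $\Delta$ by finitely many shifted oscillators as in Ref. [1], and replace $n$ by $n+f(\tau)$ in their potentials only. A constant $f$ can be removed by translating the oscillators. Hölder's inequality for traces then shows that no step function $f$ increases $\mathcal Z$. By approximation this holds for smooth $f$ and general $\Delta$, and the second order in $f$ is the stated bound.

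The ratio $J/\Delta=1/(C_e\omega Z)$ is nonincreasing in $\omega$, so its sum over $\omega\ne0$ is bounded by an integral. Therefore

$$J(0)\langle x_0^2\rangle\ge2\eta-\frac1{\pi C_e}\int_0^\infty\frac{d\omega}{\omega Z(\omega)}-o(1).$$

The function $\lim\beta^{-1}\ln\langle e^{\beta fx_0}\rangle$ of a constant $f$ has one-sided derivatives $\pm M$ at $f=0$. Chernoff's bound then gives $\limsup\langle x_0^2\rangle\le M^2$. *For every impedance,*

$$M^2\ge\frac{C_1C_\Sigma}{C_2}\Bigl[2\eta-\frac1{\pi C_e}\int_0^\infty\frac{d\omega}{\omega Z(\omega)}\Bigr].\tag{20}$$

For an $RC$ line in series with an inductor, $Z=L\omega+Z_0\omega^{-1/2}$, the integral is proportional to $L^{-1/3}Z_0^{-2/3}$ and can be made arbitrarily small. Thus some passive impedance produces a jump whenever $\eta>0$.

This is the case if $-C_2\,\varepsilon_1''(\frac12)>1$, and also, taking $y=-1/2$, if $\varepsilon_1(\frac12)>1/(8C_2)$. For small $t$, degenerate perturbation theory gives $-C_1\varepsilon_1''(\frac12)=1/(2t)+O(1)$. For large $t$, the width of the lowest Mathieu band obeys $\ln[C_1\varepsilon_1(\frac12)]=-8\sqrt t\,[1+o(1)]$ [12].

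Let $(E_J/E_C)_c$ be the supremum of the values of $E_J/E_C$ at which some passive impedance produces a jump. Combining these estimates with Eq. (19), we obtain

$$\begin{aligned}[4-o(1)]\,\frac{C_2}{C_1}&\le\Bigl(\frac{E_J}{E_C}\Bigr)_c\le12\,\frac{C_2}{C_1},&&C_2/C_1\to0,\\[4pt] \bigl[\tfrac18-o(1)\bigr]\ln^2\frac{C_2}{C_1}&\le\Bigl(\frac{E_J}{E_C}\Bigr)_c\le[2+o(1)]\ln^2\frac{C_2}{C_1},&&C_2/C_1\to\infty .\end{aligned}\tag{21}$$

The bound $12\,C_2/C_1$ holds at every capacitance ratio.

Equation (21) answers the question of Ref. [4], for all impedances at once, up to constant factors. It also shows that no value of $E_J/E_C$ excludes the transition independently of the capacitances: a transmon can undergo it, but only if $C_2/C_1$ is exponentially large in $\sqrt{E_J/E_C}$. The no-go result covers resistors, whereas the converse uses a sub-Ohmic line and so does not test the Ohmic data of Ref. [4]. We expect the exact threshold to be $-C_2\,\varepsilon_1''(\frac12)=1$, but we have proved only that exceeding it is sufficient.
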